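\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdim}{sdim}

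\begin{document}

\title[First occurrences in the polynomial algebra]{First Occurrences of the Determinant and of Hook Representations in the Polynomial Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first occurrence problem asks for the lowest degree in which a given simple $M_n(\F)$-module is a composition factor of $\F[x_1,\ldots,x_n]$. We solve it for every prime $p\geq5$ and every simple module whose partition $\lambda$ satisfies $\lambda_1\leq p-3$ and $\lambda_3\leq1$. This gives the exact first occurrence of the determinant for all $n$. It also shows that a simple module can occur more than once in its lowest degree, which answers a question of Minh and Walker in the negative for every $p\geq5$. We end with the consequences for stable summands of classifying spaces and with two conjectures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

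The semigroup $M_n(\F)$ of $n\times n$ matrices acts on the polynomial algebra $\PP=\F[x_1,\ldots,x_n]=\bigoplus_d\PP^d$ by linear substitutions. Its simple modules $L(\lambda)$ are indexed by the $p$-restricted partitions with at most $n$ parts, and each of them is a composition factor of $\PP$. The \textit{first occurrence} of $L(\lambda)$ is the integer
$$d_c(\lambda)=\min\{d:[\PP^d:L(\lambda)]\neq0\}.$$
In topology, this number gives the connectivity of the stable summand of $(\mathbb{CP}^\infty)^n$ attached to $\lambda$.

Carlisle and Kuhn \cite{CK} determined $d_c(\lambda)$ for $p=2$. For odd primes much less is known. Carlisle \cite{Car} treated the representation $\det^{p-2}$, Carlisle and Walker \cite{CW} studied the Poincar\'e series of certain simple modules, and Doty and Walker \cite{DW} analyzed the case $n=3$. Later, Minh and Tri \cite{MT} found the first occurrence of every simple module as a submodule, and Minh and Walker \cite{MW} computed $d_c(\lambda)$ for the class of $\mathbf{T}$-regular partitions. Donkin and Geranios \cite{DG} classified the composition factors of tensor products of truncated symmetric powers, out of which $\PP$ is built. Their classification concerns the algebraic group $\GL_n$ and does not give the degrees $d_c(\lambda)$.

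Two open problems are singled out in \cite[Section 1]{MW}. The first is to find the first occurrence of the one-dimensional representations $\det^k$ for $p>3$ and $1\leq k\leq p-3$. The second is to decide whether $L(\lambda)$ always occurs exactly once in degree $d_c(\lambda)$, as it does for $p=2$. In this paper we solve the first problem for $k=1$ and we settle the second. Both results come from one formula.

Let $p\geq5$. We call a partition $\lambda$ with $n\geq2$ parts \textit{slender} if $\lambda_1\leq p-3$ and $\lambda_3\leq1$. At most one of the hook lengths $\lambda_i+n-i$, $i\leq\min(3,n)$, is divisible by $p$. If there is such an $i$, let $J=\{j\leq i:\lambda_j=\lambda_i\}$, and form $\lambda^+$ by adding a box to each row in $J$ and deleting the last $|J|$ rows. We put $\Theta(\lambda)=\{\lambda,\lambda^+\}$ in this case and $\Theta(\lambda)=\{\lambda\}$ otherwise. For $\theta\in\Theta(\lambda)$ with $e+2$ parts, let $\varepsilon=\max(\theta_3-1,0)$ and
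\begin{equation}\label{eq:D}
D(\theta)=p(p+1)\left\lfloor\frac e2\right\rfloor+p^2\varepsilon+
\begin{cases}
\theta_1+p\theta_2&\text{if $e$ is even},\\
(\theta_2+p-1)+p(\theta_1+1)&\text{if $e$ is odd}.
\end{cases}
\end{equation}
Our main result is the following.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $p\geq5$ and let $\lambda$ be a slender partition with $n$ parts. Then
$$d_c(\lambda)=\min_{\theta\in\Theta(\lambda)}D(\theta).$$
If $\lambda=(h,1^{n-1})$ with $2\leq h\leq p-3$, $n>2$ and $n\equiv2\pmod{2p}$, then $L(\lambda)$ occurs at least twice as a composition factor of $\PP^{d_c(\lambda)}$.
\end{restatable}

The determinant is $L(1^n)$, and for it the formula reads as follows.

\begin{Corollary}\label{cor:det}
For $p\geq5$ and $n\geq2$, the determinant first occurs as a composition factor of $\PP$ in degree $\frac{p(p+1)}2\,n-\frac{p-1}2\,g$, where $g$ is given by the table
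$$\begin{array}{c|cccc}
 &n\equiv0\ (p)&n\equiv1\ (p)&n\equiv2\ (p),\ n>2&\text{otherwise}\\\hline
n\text{ even}&4p&4p+4&4p+2&2p+2\\
n\text{ odd}&3p+4&5p+2&3p+4&3p
\end{array}$$
\end{Corollary}

The difficulty is the lower bound. Over $\F$ a module is isomorphic to its Frobenius twist, so $L(\lambda)$ may arise from a highest weight of much larger degree, and through several successive untwistings. We record all of these at once as exterior powers, which become odd directions for a general linear superalgebra. Its Casimir element then shows that two truncated symmetric powers must have nearly equal degrees, unless a price is paid in the other factors.

Section 2 collects the representation theory that we need. Section 3 proves the gap estimate, describes the Young diagrams that can contribute, and ends with the proof of Theorem \ref{thm:main}. Section 4 states the topological consequences and discusses what remains open.

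\section{Preliminaries}

Throughout, $p\geq5$ is a prime. For a partition $\lambda$ we write $|\lambda|$ for its size, $\ell(\lambda)$ for its number of parts and $\lambda'$ for its conjugate. Partitions are added row by row. A partition is \textit{restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i\geq1$. The box in row $i$ and column $j$ is denoted by $(i,j)$, and its \textit{residue} is $j-i$ modulo $p$.

\subsection{Polynomial Modules}
Let $V$ be an $N$-dimensional space over $\F$. We refer to \cite{Green,Jan} for the polynomial modules of the algebraic group $\GL(V)$. Let $\Delta(\theta)$ be the Weyl module, whose character is the Schur function $s_\theta$, and let $L(\theta)$ be its simple head. We write $S^d$ and $\Lambda^d$ for the symmetric and exterior powers of $V$, and $T^d$ for the degree $d$ part of $S(V)/(v^p:v\in V)$. The multiplicity of $L(\theta)$ in a tensor product of such modules does not depend on $N$ as long as $N\geq\ell(\theta)$.

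We write $L\preceq X$ if $L$ is a composition factor of $X$ \textit{for the algebraic group}. The following facts are standard.
\begin{enumerate}
\item[(F1)] Every partition is uniquely $\alpha+p\beta$ with $\alpha$ restricted, and $L(\alpha+p\beta)\cong L(\alpha)\otimes L(\beta)^{(1)}$, where $(1)$ denotes the Frobenius twist.
\item[(F2)] We have $L(\beta)\preceq\Lambda^{\beta'}:=\Lambda^{\beta'_1}\otimes\Lambda^{\beta'_2}\otimes\cdots$.
\item[(F3)] If $L(\alpha)\preceq\Delta(\theta)$, then $\alpha$ and $\theta$ have the same size and the same $p$-core. If $\alpha$ is a $p$-core, then $\Delta(\alpha)=L(\alpha)$.
\item[(F4)] The restriction of $L(\theta)$ to $\GL_1\times\GL_{N-1}$ has the composition factor $L(\theta_1)\boxtimes L(\theta_2,\theta_3,\ldots)$.
\end{enumerate}

For $N=n$, the modules $L(\lambda)$ with $\lambda$ restricted remain simple for $M_n(\F)$, and they form a complete irredundant list of its simple modules \cite{HK}. For $m>n$, multiplication by a rank $n$ idempotent shows that the multiplicities of $L(\lambda)$ in the polynomial algebras in $m$ and in $n$ variables agree. So nothing is lost by taking $n=\ell(\lambda)$, as we do in Theorem \ref{thm:main}.

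\begin{Definition}
For a finitely supported sequence $\dd=(d_1,d_2,\ldots)$ of non-negative integers, put
$$T^{\dd}=T^{d_1}\otimes T^{d_2}\otimes\cdots,\qquad\|\dd\|=d_1+pd_2+p^2d_3+\cdots.$$
\end{Definition}

Writing exponents in base $p$ shows that $\PP^d$ has the same character as $\bigoplus_{\|\dd\|=d}\bigotimes_i(T^{d_i})^{(i-1)}$. The twists disappear on $M_n(\F)$, and we get the well-known identity
\begin{equation}\label{eq:digits}
[\PP^d:L(\lambda)]_{M_n(\F)}=\sum_{\|\dd\|=d}[T^{\dd}:L(\lambda)]_{M_n(\F)}.
\end{equation}

The next lemma takes us back from the finite semigroup to the algebraic group. It is a weak form of the formula of Chastkofsky \cite{Cha} and Jantzen \cite{Jan81}.

\begin{Lemma}\label{lem:carry}
Let $\lambda$ be restricted, and suppose that $L(\lambda)$ is an $M_n(\F)$-composition factor of a polynomial $\GL_n$-module $X$. Then there is a partition $\nu$ with at most $n$ parts such that
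\begin{enumerate}
\item $L(\lambda+p\nu)\preceq X\otimes\Lambda^{\nu'}$;
\item if $\nu=(1^e)$ with $e\geq0$, then $L(\alpha+p(1^e))\preceq X$ and $L(\lambda)\preceq L(\alpha)\otimes\Lambda^e$ for some restricted $\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $M_n(\F)$, the module $L(\alpha+p\beta)$ is isomorphic to $L(\alpha)\otimes L(\beta)$, which has smaller degree if $\beta\neq\emptyset$. Hence there are partitions $\pi^j=\alpha^j+p\beta^j$, $0\leq j\leq s$, decomposed as in (F1), with
$$L(\pi^0)\preceq X,\qquad\beta^j\neq\emptyset\ \text{ and }\ L(\pi^{j+1})\preceq L(\alpha^j)\otimes L(\beta^j)\ \text{ for }j<s,\qquad\pi^s=\lambda.$$
Put $\nu^j=\beta^0+\cdots+\beta^{j-1}$ and $\nu=\nu^s$. We have $L(\pi^j+p\nu^j)\cong L(\alpha^j)\otimes L(\nu^{j+1})^{(1)}$. The tensor product of this module with $L(\beta^j)$ therefore has among its composition factors all those of $L(\pi^{j+1})\otimes L(\nu^{j+1})^{(1)}$, and in particular $L(\pi^{j+1}+p\nu^{j+1})$. By induction,
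$$L(\lambda+p\nu)\preceq X\otimes L(\beta^0)\otimes\cdots\otimes L(\beta^{s-1}).$$
The columns of $\nu$ are those of the $\beta^j$ taken together, so (F2) gives (1). If $\nu_1\leq1$ then $s\leq1$, and (2) holds with $\alpha=\alpha^0$.
\end{proof}

\begin{Example}
For $n=3$ we have $L(p+1,1)\preceq T^p\otimes T^2$, since $(p+1,1)$ is the highest weight of this product. On $M_3(\F)$, the module $L(p+1,1)$ becomes $\Lambda^2\otimes V$, which contains the determinant. Here $\nu=(1)$ and $\|\dd\|=3p$, in agreement with Corollary \ref{cor:det}.
\end{Example}

\subsection{Residue Sequences}
The \textit{residue sequence} of a standard tableau lists the residues of the boxes containing $1,2,3,\ldots$ in this order. The \textit{row word} of $\lambda$ is the residue sequence of the tableau of shape $\lambda$ that is filled row by row.

\begin{Lemma}\label{lem:word}
If $\lambda$ is restricted and $L(\lambda)\preceq\Delta(\theta)$, then some standard tableau of shape $\theta$ has the row word of $\lambda$ as its residue sequence.
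\end{Lemma}

\begin{proof}
We use \cite[Chapters 3 and 4]{Mat}. The Schur functor sends $\Delta(\theta)$ to Murphy's cell module for $\theta$, and it sends $L(\lambda)$ to the non-zero head of the cell module for $\lambda$. The latter cell module is generated by a common eigenvector of the Jucys--Murphy elements whose eigenvalues form the row word of $\lambda$. This sequence of eigenvalues therefore occurs in the head, and hence in the cell module for $\theta$. The sequences occurring there are the residue sequences of the standard tableaux of shape $\theta$.
\end{proof}

We call an interval of entries of a standard tableau \textit{descending} if the residue drops by $1$ from each entry to the next.

\begin{Lemma}\label{lem:spacing}
Within a descending interval, any $p-1$ or fewer consecutive entries lie in distinct rows.
\end{Lemma}

\begin{proof}
Otherwise two of them, say $t<t'$, are adjacent in a row. The residue of $t'$ exceeds that of $t$ by $1$, so $t'-t\equiv-1\pmod p$. This gives $t'-t\geq p-1$, a contradiction.
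\end{proof}

\subsection{Multiplicity Modules}
We use the usual pair of commuting actions on a supersymmetric algebra \cite{Howe}, after truncation. Compare \cite{BK,DG} for the use of odd variables and of truncated powers in this setting.

Let $W$ be a superspace with an ordered homogeneous basis $w_1,\ldots,w_r$, in which $w_1$ and $w_2$ are even. Write $|a|\in\{0,1\}$ for the parity of $w_a$ and put $\sdim W=\sum_a(-1)^{|a|}$. Let $\A(V)$ be the free supercommutative algebra on generators $z_{ia}$ of parity $|a|$, where $i\leq N$ and $a\leq r$, modulo the $p$th powers of the even generators. The group $\GL(V)$ acts on the index $i$. The operators $E_{ab}=\sum_iz_{ia}\partial_{ib}$ give a commuting action of the Lie superalgebra $\g=\mathfrak{gl}(W)$. The algebra $\A(V)$ is graded by \textit{weights} $\omega\in\mathbb{Z}^r$, and
$$\A(V)_\omega=X_1\otimes\cdots\otimes X_r,\qquad X_a=\begin{cases}T^{\omega_a}&\text{if $w_a$ is even},\\\Lambda^{\omega_a}&\text{if $w_a$ is odd}.\end{cases}$$

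\begin{Definition}
For a weight $\omega$, its \textit{gap} and its \textit{tails} are
$$\gamma(\omega)=\omega_1-\omega_2+1,\qquad\tau_j(\omega)=\sum_{a>j}\omega_a.$$
\end{Definition}

All our $\g$-modules are finite-dimensional and graded by weights, with $E_{aa}$ acting on the weight $\omega$ by $\omega_a$. By the PBW theorem, a simple module is generated by a vector killed by all $E_{ab}$ with $a<b$, and it is determined by the weight $\kappa$ of that vector. We denote it by $U(\kappa)$. Every weight $\omega$ of $U(\kappa)$ satisfies $\omega_1\leq\kappa_1$ and $\tau_j(\omega)\geq\tau_j(\kappa)$ for all $j$. The characters of the $U(\kappa)$ are linearly independent.

\begin{Definition}
Let $P(\pi)$ be the projective cover of $L(\pi)$ among polynomial modules. The \textit{multiplicity module} of $\pi$ is the $\g$-module $M_\pi=\Hom_{\GL(V)}(P(\pi),\A(V))$.
\end{Definition}

Thus $\omega$ is a weight of $M_\pi$ if and only if $L(\pi)\preceq\A(V)_\omega$. The character of $M_\pi$, and hence its composition factors, do not depend on $N\geq\ell(\pi)$. We take $N$ large whenever this is convenient. Let $\A^m$ be the degree $m$ part of $\A(\F)$. The entries of its weights are at most $p-1$ in the even positions and at most $1$ in the odd positions.

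\begin{Lemma}\label{lem:branch}
In each of the following cases, every composition factor of $M_\pi$ is a composition factor of $M_{\bar\pi}\otimes\A^m$:
\begin{enumerate}
\item $m=\pi_1$ and $\bar\pi=(\pi_2,\pi_3,\ldots)$;
\item $m=p$, $\pi=\alpha+p(1^{j+1})$ and $\bar\pi=\alpha+p(1^j)$, where $\alpha$ is restricted.
\end{enumerate}
In particular, every weight of $M_\pi$ is the sum of a weight of $M_{\bar\pi}$ and a weight of $\A^m$.
\end{Lemma}

\begin{proof}
Write $V=\F\oplus V'$, so that $\A(V)=\A(\F)\otimes\A(V')$. Counting the composition factor $L(m)\boxtimes L(\bar\pi)$ of $\GL_1\times\GL(V')$ on both sides gives
$$\sum_\rho\,[L(\rho):L(m)\boxtimes L(\bar\pi)]\,\ch M_\rho=\ch\A^m\cdot\ch M_{\bar\pi}.$$
It suffices to see that the coefficient with $\rho=\pi$ is non-zero. In case (1) this is (F4). In case (2) it follows from (F1), because $L(\alpha)$ for $V'$ is a summand of $L(\alpha)$ for $V$, and $\Lambda^j(V')$ is the part of $\Lambda^{j+1}(V)$ of degree one for $\GL_1$.
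\end{proof}

The Casimir element $C=\sum_{a,b}(-1)^{|b|}E_{ab}E_{ba}$ is central in the enveloping algebra of $\g$. On $U(\kappa)$ it acts by the scalar
$$C(\kappa)=\sum_a(-1)^{|a|}\kappa_a^2+\sum_{a<b}\bigl((-1)^{|b|}\kappa_a-(-1)^{|a|}\kappa_b\bigr)\in\F.$$
Let $W'$ be the span of $w_3,\ldots,w_r$ and let $C'$ be the Casimir element of $\mathfrak{gl}(W')$. With $s=\kappa_1+\kappa_2$, we can rewrite the scalar as
\begin{equation}\label{eq:casimir}
C(\kappa)=\tfrac12\bigl(s^2+\gamma(\kappa)^2-1\bigr)+s\sdim W'-2\tau_2(\kappa)+C'(\kappa_3,\ldots,\kappa_r).
\end{equation}

\begin{Lemma}\label{lem:casimir}
The element $C$ acts on every composition factor of $M_\pi$ by the scalar
$$c(\pi)=\sum_i\pi_i(\pi_i+1-2i)+|\pi|\sdim W\in\F.$$
We have $c(\alpha+p\beta)=c(\alpha)$, and $c(\alpha)=c(\theta)$ whenever $L(\alpha)\preceq\Delta(\theta)$.
\end{Lemma}

\begin{proof}
Put $e_{ij}=\sum_az_{ia}\partial_{ja}$ and $C_V=\sum_{i,j}e_{ij}e_{ji}$. Moving the derivatives to the right shows that, in degree $m$,
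$$C-m\sdim W=\sum_{i,j,a,b}z_{ia}z_{jb}\partial_{ib}\partial_{ja}=C_V-mN.$$
The Casimir element $C_V$ of $\GL(V)$ acts on $\Delta(\pi)$ by $\sum_i\pi_i(\pi_i+N+1-2i)$. This is its only eigenvalue on the indecomposable module $P(\pi)$, and so on $M_\pi$. All the claims follow.
\end{proof}

\section{The Gap Estimate and Proof of the Main Theorem}

In this section we bound the gaps of the weights of $M_{\alpha+p(1^e)}$, and then determine which Young diagrams can give rise to a slender partition. Adding $p$ to a row can raise the gap by almost $p$. The first lemma says that these increases do not accumulate unless the tail $\tau_2$ grows as well.

\begin{Lemma}\label{lem:gap}
Let $\alpha$ be restricted, let $e\geq0$, and let $\omega$ be a weight of $M_{\alpha+p(1^e)}$. Then there are a composition factor $U(\sigma)$ of $M_{\alpha+p(1^e)}$ having the weight $\omega$, and a weight $\kappa$ of $M_\alpha$, such that $\tau_j(\kappa)\leq\tau_j(\sigma)\leq\tau_j(\omega)$ for all $j$ and
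\begin{align}
\gamma(\sigma)&\leq p\bigl(\lceil\gamma(\kappa)/p\rceil+\tau_2(\sigma)-\tau_2(\kappa)\bigr),\label{eq:gapsigma}\\
\gamma(\omega)&\leq\gamma(\sigma)+\tau_2(\omega)-\tau_2(\sigma).\label{eq:gapomega}
\end{align}
Consequently $\gamma(\omega)\leq p\bigl(\lceil\gamma(\kappa)/p\rceil+\tau_2(\omega)-\tau_2(\kappa)\bigr)$.
\end{Lemma}

\begin{proof}
Choose any composition factor $U(\sigma)$ having the weight $\omega$. Then \eqref{eq:gapomega} follows from $\omega_1\leq\sigma_1$. By Lemma \ref{lem:branch}(2), there are weights $\kappa=\kappa^0,\kappa^1,\ldots,\kappa^e=\sigma$ such that $U(\kappa^j)$ is a composition factor of $M_{\alpha+p(1^j)}$ and, for $j\geq1$, of $U(\kappa^{j-1})\otimes\A^p$. The weights of $\A^p$ have non-negative entries, so no tail decreases along this sequence.

Consider one step $\mu=\kappa^{j-1}$, $\mu^*=\kappa^j$. Put $x=\gamma(\mu)$, $x^*=\gamma(\mu^*)$ and $y=\tau_2(\mu^*)-\tau_2(\mu)\geq0$. To prove \eqref{eq:gapsigma} it is enough to show that $\lceil x^*/p\rceil\leq\lceil x/p\rceil+y$. Since $\mu^*_1\leq\mu_1+p-1$ and $\mu_1^*+\mu_2^*=\mu_1+\mu_2+p-y$, we have
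$$x^*\leq x+p-2+y.$$
This is sufficient if $y\geq1$.

Suppose that $y=0$. Let $U_0$ be the sum of the weight spaces of $U(\mu)$ on which $\tau_2$ takes its least value $\tau_2(\mu)$. By the PBW theorem, $U_0$ is generated by the highest weight vector under $\mathfrak{gl}_2\oplus\mathfrak{gl}(W')$, so $C'$ acts on it by the scalar $C'(\mu_3,\ldots,\mu_r)$. The corresponding part of $U(\mu)\otimes\A^p$ is the tensor product of $U_0$ with a space killed by $\mathfrak{gl}(W')$. The highest weight vector of $U(\mu^*)$ lies in a subquotient of this part. Therefore $C'(\mu^*_3,\ldots,\mu^*_r)=C'(\mu_3,\ldots,\mu_r)$. We also have $C(\mu^*)=C(\mu)$ by Lemma \ref{lem:casimir}. Now \eqref{eq:casimir} gives $x^*\equiv\pm x\pmod p$. Moreover, $x^*$ and $x$ have opposite parities, because $\mu_1^*+\mu_2^*=\mu_1+\mu_2+p$.

Let $q=\lceil x/p\rceil$, and assume for a contradiction that $x^*>qp$. Then $x<x^*\leq x+p-2$, which excludes $x^*\equiv x$. So $x^*\equiv-x\pmod p$. Both $x^*$ and $2qp-x$ lie in the interval $[qp,(q+1)p)$, and hence they are equal. This contradicts the parity condition.
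\end{proof}

When the tail is known, the Casimir element determines the gap up to sign. For a partition $\theta$ with $\theta_1-\theta_2\leq p-2$ and an integer $e$, define
$$\xi(\theta,e)=\begin{cases}\gamma(\theta)&\text{if $e$ is even},\\p-\gamma(\theta)&\text{if $e$ is odd}.\end{cases}$$

\begin{Lemma}\label{lem:rotate}
Let $W$ be even of dimension $2$ or $3$. Let $\theta$ be a partition with at most $\dim W$ parts and $\theta_1-\theta_2\leq p-2$, and let $L(\alpha)\preceq\Delta(\theta)$. Suppose that $U(\sigma)$ is a composition factor of $M_{\alpha+p(1^e)}$ with $\tau_2(\sigma)=\theta_3$. If $\gamma(\sigma)\leq p$ then $\gamma(\sigma)\leq\xi(\theta,e)$, and if $\gamma(\sigma)\geq1$ then $\gamma(\sigma)\geq\xi(\theta,e)$.
\end{Lemma}

\begin{proof}
As $W$ is even, $c(\theta)=C(\theta)$. Thus $C(\sigma)=C(\theta)$ by Lemma \ref{lem:casimir}. Since $\sigma_1+\sigma_2=\theta_1+\theta_2+pe$, equation \eqref{eq:casimir} shows that $\gamma(\sigma)\equiv\pm\gamma(\theta)\pmod p$, and we have $\gamma(\sigma)\equiv\gamma(\theta)+e\pmod2$. The only solution of these congruences in the interval $[1,p]$ is $\xi(\theta,e)$.
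\end{proof}

We now turn to diagrams. From here on, $\lambda$ is a slender partition with $n$ parts. Suppose that $\lambda^+$ exists, with $i$ and $J$ as in the Introduction. The condition $p\mid\lambda_i+n-i$ forces $n\geq4$, $n\geq5$ or $n\geq7$ according as $i=1$, $2$ or $3$. So the deleted rows have length one and lie below the third row. It follows that every $\theta\in\Theta(\lambda)$ is a partition of $|\lambda|$ with $\theta_1\leq p-2$, $\theta_3\leq2$ and $\theta_4\leq1$.

\begin{Lemma}\label{lem:shapes}
The partitions $\theta$ with $\theta_4\leq1$ and $L(\lambda)\preceq\Delta(\theta)$ are exactly the elements of $\Theta(\lambda)$.
\end{Lemma}

\begin{Example}
Let $p=5$. For $\lambda=(1^5)$, $(1^6)$ and $(1^7)$, the partition $\lambda^+$ is $(2,1^3)$, $(2,2,1,1)$ and $(2,2,2,1)$ respectively. For $\lambda=(2,1^{11})$, the hook length of the box $(3,1)$ is $10$, so $J=\{2,3\}$ and $\lambda^+=(2,2,2,1^7)$.
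\end{Example}

\begin{proof}[Proof of Lemma \ref{lem:shapes}]
We first show that $L(\lambda)\preceq\Delta(\lambda^+)$. The Carter--Payne theorem \cite{CP} states the following. Suppose that $\eta$ is obtained from $\mu$ by raising $j<p$ boxes from row $v$ to row $u<v$, and that $p\mid\mu_u-\mu_v+v-u+j$. Then $\Hom(\Delta(\mu),\Delta(\eta))\neq0$. We apply it with $\mu=(\lambda^+)'$, $\eta=\lambda'$, $u=1$, $v=\lambda_i+1$ and $j=|J|$. Here $\mu_u=n-j$ and $\mu_v=i$, so the condition is $p\mid\lambda_i+n-i$, which holds. For $N$ large we have $\Hom(\Delta(\mu),\Delta(\eta))\cong\Hom(\Delta(\eta'),\Delta(\mu'))$ by \cite{AB}. Thus there is a non-zero map $\Delta(\lambda)\to\Delta(\lambda^+)$, and $L(\lambda)\preceq\Delta(\lambda^+)$.

Conversely, let $\theta_4\leq1$ and $L(\lambda)\preceq\Delta(\theta)$. By Lemma \ref{lem:word}, some standard tableau of shape $\theta$ has residue sequence
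$$0,1,\ldots,\lambda_1-1,\quad-1,0,\ldots,\lambda_2-2,\quad-2,-3,\ldots,1-n.$$
Because $\lambda_1\leq p-3$, each of the first $\lambda_1+\lambda_2$ entries has only one addable box of the right residue, and so does the next entry if $n\geq3$. These entries fill the first two rows of $\lambda$ and the box $(3,1)$. The entries from $(3,1)$ onwards form a descending interval. If they all lie in the first column, then $\theta=\lambda$.

Otherwise, let $t$ be the first of them outside the first column. At that moment the addable box in the first column has the same residue as $t$, so none of $t+1,t+2,t+3$ lies in the first column. By Lemma \ref{lem:spacing} and the assumption $\theta_4\leq1$, there are at most three entries from $t$ onwards, and they lie in distinct rows among the first three. They occupy boxes $(j,\lambda_j+1)$, whose residues for $j=1,2,3$ are represented by the integers
$$p-3\geq\lambda_1>\lambda_2-1>-1.$$
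Two of these integers can differ by $1$ modulo $p$ only if they belong to adjacent rows of equal length. So the entries from $t$ onwards lie in rows $i_0,i_0+1,\ldots,i$ with $\lambda_{i_0}=\cdots=\lambda_i$. Since the box of $t$ is addable, $i_0$ is the first row of this length. The last entry has residue $\lambda_i+1-i\equiv1-n$, which means $p\mid\lambda_i+n-i$. Hence $\theta=\lambda^+$.
\end{proof}

Diagrams with $\theta_4\geq2$ cannot be listed so simply, and for these we only need an inequality. For the next lemma, let $w_3$ be odd and $w_4$ be even, and put
\begin{equation}\label{eq:B}
B(\kappa)=(p+1)(\kappa_1+\kappa_2)+p\lceil\gamma(\kappa)/p\rceil-1-p\,\tau_3(\kappa).
\end{equation}

\begin{Lemma}\label{lem:column}
Let $m\geq0$, let $\kappa$ be a weight of $M_{(1^m)}$, and let $z\geq\max(1,\tau_4(\kappa))$. Then
$$B(\kappa)-(3p+2)z\leq2p+3.$$
\end{Lemma}

\begin{Example}
For $p=5$, the following tableau has residue sequence $0,-1,-2,\ldots,-12$.
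$$\begin{ytableau}1&5&9&13\\2&6\\3&7\\4&8\\10\\11\\12\end{ytableau}$$
The entries outside the first column form two runs, namely $5,\ldots,9$ and $13$. In the proof below, this is a diagram for which the estimate in Case 3 is an equality.
\end{Example}

\begin{proof}[Proof of Lemma \ref{lem:column}]
We have $L(1^m)\preceq S^{\kappa_1}\otimes S^{\kappa_2}\otimes\Lambda^{\kappa_3}\otimes S^{\kappa_4}\otimes V^{\otimes\tau_4(\kappa)}$. Hence $L(1^m)\preceq\Delta(\theta)$ for some $\theta$ such that $s_\theta$ occurs in the character of this product. Call a box of $\theta$ \textit{outer} if it is not in the first column. Let $u_1,u_2,u_3$ be the numbers of outer boxes in rows $1,2,3$, and let $u_4$ be the number in all the lower rows together. The Pieri rules give
\begin{equation}\label{eq:pieri}
\kappa_1\leq1+u_1,\qquad\kappa_1+\kappa_2\leq2+u_1+u_2,\qquad u_3+u_4\leq\tau_3(\kappa),\qquad u_4\leq\tau_4(\kappa)\leq z.
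\end{equation}

By Lemma \ref{lem:word}, $\theta$ has a standard tableau whose entries form a single descending interval. Its outer entries split into maximal \textit{runs} of consecutive integers. The residue drops by $1$ from one box of the first column to the next, so the length of every run is divisible by $p$, except perhaps for a run containing $m$. We cut the runs into $k$ \textit{blocks} of $p$ consecutive entries, followed by a \textit{remainder} of fewer than $p$ consecutive entries. By Lemma \ref{lem:spacing}, the entries of the remainder lie in distinct rows, and so do the first $p-1$ entries of each block.

The first $p-1$ outer entries, as far as they exist, occupy $(1,2),(2,2),\ldots,(p-1,2)$. Indeed, after $(1,2),\ldots,(j,2)$ with $j\leq p-2$, the next entry has residue $1-j$. The only competing boxes are $(1,3)$ and the addable box in the first column, and their residues are $2$ and $1$.

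\smallskip
\textit{Case 1: $u_4=0$.} As $p-1\geq4$, there are at most three outer boxes, all in the second column. So $\kappa_1\leq2$, $\kappa_1+\kappa_2\leq4$ and $B(\kappa)\leq5p+3$. Since $z\geq1$, the claim follows.

\smallskip
\textit{Case 2: $k\geq2$.} We use $p\lceil\gamma(\kappa)/p\rceil-1\leq\kappa_1-\kappa_2+p-1$ together with \eqref{eq:pieri} to get
$$B(\kappa)-(3p+2)z\leq3p+1+(p+2)u_1+pu_2-pu_3-(4p+2)u_4.$$
Give each outer box the value $p+2$, $p$, $-p$ or $-(4p+2)$ according to its row. Four or more boxes in distinct rows have total value at most $-3p$. Hence a block has value at most $2-2p$, and the remainder has value at most $2p+2$. The right side is therefore at most
$$3p+1+2(2-2p)+2p+2=p+7\leq2p+3.$$

\smallskip
\textit{Case 3: $k\leq1$ and $u_4\geq1$.} Now $u_1\leq3$, $u_1+u_2\leq5$ and $u_3\geq1$. In particular $\gamma(\kappa)\leq5\leq p$, and so
$$B(\kappa)-(3p+2)z\leq3p+1+(p+1)(u_1+u_2)-p-(4p+2)u_4.$$
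The right side is at most $2p+3$ unless $u_1+u_2=5$ and $u_4=1$. In this last case $k=1$ and $p=5$, and the block consists of $(1,2),(2,2),(3,2),(4,2),(1,3)$. The remainder contains $(1,4)$ and $(2,3)$, of residues $3$ and $1$, and its only other possible box is $(3,3)$, of residue $0$. Neither $\{3,1\}$ nor $\{3,1,0\}$ is a set of consecutive residues modulo $5$, so this case does not arise.
\end{proof}

We next show that the degrees $D(\theta)$ are attained. For $\theta\in\Theta(\lambda)$ we keep the notation $e=\ell(\theta)-2$ and $\varepsilon=\max(\theta_3-1,0)$. Observe that $D(\theta)=d_1+pd_2+p^2\varepsilon$, where $d_1$ and $d_2$ are determined by
\begin{equation}\label{eq:d1d2}
d_1+d_2=\theta_1+\theta_2+pe,\qquad d_1-d_2+1=\xi(\theta,e).
\end{equation}

\begin{Proposition}\label{prop:exist}
For each $\theta\in\Theta(\lambda)$, there is a sequence $\dd=(d_1,d_2,\varepsilon)$ with $\|\dd\|\leq D(\theta)$ such that $L(\lambda)$ is an $M_n(\F)$-composition factor of $T^{\dd}$.
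\end{Proposition}

\begin{proof}
Let $\alpha=(\theta_1,\theta_2)$. Its hook lengths are at most $p-1$, so it is a $p$-core. We first show that $L(\alpha+p(1^e))$ occurs in some $T^{d_1}\otimes T^{d_2}$. This also follows from \cite{DG}, but there is a short direct argument.

Let $\zeta$ be a primitive complex $p$th root of unity, and consider the polynomial of degree $p-2$
$$H(t)=\frac{1-t^p}{(1-\zeta t)(1-\zeta^{-1}t)}=\sum_jh_jt^j.$$
Writing characters in variables $t_1,\ldots,t_N$, we have
$$\sum_{d_1,d_2}\zeta^{d_1-d_2}\ch(T^{d_1}\otimes T^{d_2})=\prod_i(1-t_i^p)\prod_iH(t_i)=\Bigl(\sum_j(-1)^j\ch(\Lambda^j)^{(1)}\Bigr)\prod_iH(t_i).$$
The product $\prod_iH(t_i)=\sum_\mu\det(h_{\mu_a-a+b})s_\mu$ is a combination of simple characters whose partitions have first part at most $p-2$, and are thus restricted. By (F3), the coefficient of $\ch L(\alpha)$ in it is $\det(h_{\alpha_a-a+b})$. Only $h_j$ with $j<p$ appear in this determinant, so it equals
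$$s_\alpha(\zeta,\zeta^{-1})=\frac{\zeta^{\gamma(\alpha)}-\zeta^{-\gamma(\alpha)}}{\zeta-\zeta^{-1}}\neq0.$$
By (F1), the coefficient of $\ch L(\alpha+p(1^e))$ in the whole sum is $(-1)^e$ times this number.

So $M_{\alpha+p(1^e)}\neq0$ when $W$ is even of dimension $2$. Let $(d_1,d_2)$ be its weight with the largest first entry. It is the highest weight of a composition factor, and $d_1\geq d_2$ by symmetry. Lemma \ref{lem:rotate} gives $d_1-d_2+1\geq\xi(\theta,e)$. Comparing with \eqref{eq:d1d2}, we find $d_1+pd_2+p^2\varepsilon\leq D(\theta)$.

On $M_n(\F)$, the module $L(\alpha+p(1^e))\otimes T^\varepsilon$ becomes $\Delta(\alpha)\otimes\Lambda^e\otimes V^{\otimes\varepsilon}$. By the Pieri rules its character contains $s_\theta$. So it has the composition factor $L(\lambda)$, by Lemma \ref{lem:shapes}.
\end{proof}

For the lower bound, fix a sequence $\dd$ such that $L(\lambda)$ is an $M_n(\F)$-composition factor of $T^{\dd}$. Let $\nu$ be given by Lemma \ref{lem:carry}, and put
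$$b=\sum_{i\geq3}d_i,\qquad b'=\sum_{i\geq4}d_i.$$
Comparing degrees in Lemma \ref{lem:carry}(1) gives
\begin{equation}\label{eq:degree}
d_1+d_2+b=|\lambda|+(p-1)|\nu|.
\end{equation}
We have $\|\dd\|\geq\frac{p+1}2(d_1+d_2)-\frac{p-1}2(d_1-d_2)+p^2b+(p^3-p^2)b'$. Substituting \eqref{eq:degree}, we obtain
\begin{equation}\label{eq:g}
\|\dd\|\geq\frac{p(p+1)}2|\lambda|-\frac{p-1}2\,g,\qquad g:=(p+1)(|\lambda|-|\nu|)+d_1-d_2-(2p+1)b-2p^2b'.
\end{equation}
The same computation applied to \eqref{eq:d1d2} shows that, for $\theta\in\Theta(\lambda)$,
\begin{equation}\label{eq:gtheta}
D(\theta)=\frac{p(p+1)}2|\lambda|-\frac{p-1}2\,g(\theta),\qquad g(\theta):=(p+1)(\theta_1+\theta_2)-p\varepsilon+\xi(\theta,\ell(\theta)-2)-1.
\end{equation}
It remains to bound $g$ from above. We begin with the case of three tensor factors and at most one column.

\begin{Proposition}\label{prop:sharp}
If $\nu_1\leq1$ and $b'=0$, then $g\leq g(\theta)$ for some $\theta\in\Theta(\lambda)$.
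\end{Proposition}

\begin{proof}
Write $\nu=(1^e)$ and take $\alpha$ from Lemma \ref{lem:carry}(2), so that $|\alpha|=|\lambda|-e$. Let $W$ be even of dimension $3$. Then $\omega=(d_1,d_2,d_3)$ is a weight of $M_{\alpha+p(1^e)}$. Let $\sigma$ and $\kappa$ be given by Lemma \ref{lem:gap}, and put $y=d_3-\kappa_3\geq0$.

Since $L(\alpha)\preceq S^{\kappa_1}\otimes S^{\kappa_2}\otimes S^{\kappa_3}$, we have $L(\alpha)\preceq\Delta(\mu)$ for a partition $\mu$ with at most three parts, $\mu_1\geq\kappa_1$ and $\mu_1+\mu_2\geq\kappa_1+\kappa_2$. Then $L(\lambda)\preceq\Delta(\mu)\otimes\Lambda^e$. So $L(\lambda)\preceq\Delta(\theta)$ for some $\theta$ obtained from $\mu$ by adding a vertical strip of size $e$. As $\theta_4\leq1$, Lemma \ref{lem:shapes} gives $\theta\in\Theta(\lambda)$. With $\varepsilon=\max(\theta_3-1,0)$, we have
$$\kappa_1\leq\theta_1\leq p-2,\qquad\kappa_1+\kappa_2\leq\theta_1+\theta_2,\qquad\kappa_3\geq\mu_3\geq\varepsilon.$$
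In particular $\gamma(\kappa)\leq p$, and so $\gamma(\omega)\leq p(1+y)$. Hence
\begin{equation}\label{eq:sharp}
g=(p+1)(\kappa_1+\kappa_2)-p\kappa_3+\gamma(\omega)-1-(2p+1)y\leq(p+1)(\kappa_1+\kappa_2)-p\kappa_3+p-1-(p+1)y.
\end{equation}
If $y\geq1$, or $\kappa_1+\kappa_2<\theta_1+\theta_2$, or $\kappa_3>\varepsilon$, this gives $g<(p+1)(\theta_1+\theta_2)-p\varepsilon\leq g(\theta)$.

In the remaining case $\mu=(\theta_1,\theta_2,\varepsilon)$, $e=\ell(\theta)-2$ and $\kappa_3=\sigma_3=d_3=\varepsilon$. By \eqref{eq:gapsigma} and \eqref{eq:gapomega} we have $\gamma(\omega)\leq\gamma(\sigma)\leq p$. Lemma \ref{lem:rotate}, applied to $\mu$, now gives $\gamma(\omega)\leq\xi(\theta,e)$. The equality in \eqref{eq:sharp} shows that $g\leq g(\theta)$.
\end{proof}

The next proposition shows that a second column or a fourth tensor factor never helps. It covers in particular all occurrences that need more than one untwisting.

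\begin{Proposition}\label{prop:crude}
If $\nu_1\geq2$ or $b'\geq1$, then $g\leq(p+1)(\lambda_1+\lambda_2)+1$.
\end{Proposition}

\begin{proof}
Order the factors of $T^{\dd}\otimes\Lambda^{\nu'}$ so that the first four are $T^{d_1},T^{d_2},\Lambda^{\nu'_1},T^{d_3}$. Let $W$ have one basis vector for each factor, even for a truncated power and odd for an exterior power. By Lemma \ref{lem:carry}(1), the degrees of the factors form a weight $\omega$ of $M_{\lambda+p\nu}$. With $\bar\nu=|\nu|-\nu'_1$, its tails are
$$\tau_2(\omega)=b+|\nu|,\qquad\tau_3(\omega)=b+\bar\nu,\qquad\tau_4(\omega)=b'+\bar\nu=:z.$$
By hypothesis $z\geq1$.

We first remove the rows in which $\nu_i\geq2$. Let $f\leq n$ be their number, and put
$$\bar\lambda=(\lambda_{f+1},\lambda_{f+2},\ldots),\qquad\rho=\sum_{i\leq f}\lambda_i,\qquad\delta=\sum_{i\leq f}\bigl(2+p(\nu_i-2)\bigr).$$
By Lemma \ref{lem:branch}(1), we can write $\omega=\bar\omega+\omega^1+\cdots+\omega^f$. Here $\bar\omega$ is a weight of $M_{\bar\lambda+p(1^e)}$ with $e=\nu'_1-f$, and $\omega^i$ is a weight of $\A^{\lambda_i+p\nu_i}$. Let $y_i=2(p-1)-\omega^i_1-\omega^i_2\geq0$. The bounds on the entries of $\omega^i$ give
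$$\omega^i_1-\omega^i_2\leq y_i,\qquad\tau_2(\omega^i)=\lambda_i+2+p(\nu_i-2)+y_i,\qquad\tau_3(\omega^i)\geq\tau_2(\omega^i)-1.$$
Apply Lemma \ref{lem:gap} to $\bar\omega$. We get a weight $\kappa$ of $M_{\bar\lambda}$, and we put $y=\tau_2(\bar\omega)-\tau_2(\kappa)+\sum_iy_i\geq0$. Then
\begin{align}
d_1-d_2+1&\leq p\lceil\gamma(\kappa)/p\rceil+py,\label{eq:c1}\\
b+|\nu|&=\tau_2(\kappa)+\rho+\delta+y,\label{eq:c2}\\
b+\bar\nu&\geq\tau_3(\kappa)+\rho+\delta-f,\label{eq:c3}
\end{align}
and $z\geq\tau_4(\kappa)$. Since $\tau_2(\kappa)=|\lambda|-\rho-\kappa_1-\kappa_2$, equation \eqref{eq:c2} says that
$$|\lambda|-|\nu|=\kappa_1+\kappa_2+b-\delta-y.$$
Since $\delta\geq\sum_{i\leq f}\nu_i=f+\bar\nu$, inequality \eqref{eq:c3} gives $b\geq\tau_3(\kappa)+\rho$. We substitute these two relations and \eqref{eq:c1} into \eqref{eq:g}, and find
$$g\leq B(\kappa)-(p+1)\delta-p\rho-2p^2b'.$$
For each $i\leq f$ we have $(p+1)(2+p(\nu_i-2))+p\geq(3p+2)(\nu_i-1)$. Summing over $i$ yields
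\begin{equation}\label{eq:master}
g\leq B(\kappa)-(3p+2)z-p(\rho-f)-(2p^2-3p-2)b',
\end{equation}
where $\rho-f\geq0$. There are three situations.

\begin{enumerate}
\item $\bar\lambda$ is a column, possibly empty. Lemma \ref{lem:column} gives $g\leq2p+3\leq(p+1)(\lambda_1+\lambda_2)+1$.

\item $f\geq1$ and $\bar\lambda$ is not a column. Then $f=1$ and $\lambda_1\geq\lambda_2\geq2$, so $\rho-f\geq1$. By Lemma \ref{lem:branch}(1), $\kappa$ is the sum of a weight $\bar\kappa$ of $M_{(1^{n-2})}$ and a non-negative weight of size $\lambda_2<p$. Hence $B(\kappa)\leq B(\bar\kappa)+(p+1)\lambda_2+p$ and $\tau_4(\bar\kappa)\leq z$. By \eqref{eq:master} and Lemma \ref{lem:column},
$$g\leq2p+3+(p+1)\lambda_2\leq(p+1)(\lambda_1+\lambda_2)+1.$$

\item $f=0$. Then $b'\geq1$. Removing the first two rows in the same way gives a weight $\bar\kappa$ of $M_{(1^{n-2})}$ with $B(\kappa)\leq B(\bar\kappa)+(p+1)(\lambda_1+\lambda_2)+2p$ and $\tau_4(\bar\kappa)\leq z$. Therefore
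$$g\leq(p+1)(\lambda_1+\lambda_2)+7p+5-2p^2<(p+1)(\lambda_1+\lambda_2).$$
\end{enumerate}
This proves the proposition.
\end{proof}

We can now prove the main result, whose statement we recall.

\mainthm*

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:digits} and Proposition \ref{prop:exist}, we have $d_c(\lambda)\leq D(\theta)$ for every $\theta\in\Theta(\lambda)$.

Conversely, suppose that $L(\lambda)$ is an $M_n(\F)$-composition factor of $T^{\dd}$. If Proposition \ref{prop:sharp} applies, then $\|\dd\|\geq D(\theta)$ for some $\theta\in\Theta(\lambda)$, by \eqref{eq:g} and \eqref{eq:gtheta}. Otherwise Proposition \ref{prop:crude} gives $g\leq g(\lambda)+1$, and so $\|\dd\|\geq D(\lambda)-\frac{p-1}2$. By \eqref{eq:degree} and \eqref{eq:d1d2}, both $\|\dd\|$ and $D(\lambda)$ are congruent to $|\lambda|$ modulo $p-1$. Hence $\|\dd\|\geq D(\lambda)$. This proves the formula for $d_c(\lambda)$.

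Now let $\lambda=(h,1^{n-1})$ with $2\leq h\leq p-3$, $n>2$ and $n\equiv2\pmod{2p}$. The hook length of the box $(3,1)$ is $n-2$, so $\lambda^+=(h,2,2,1^{n-5})$. Since $n$ is even, \eqref{eq:D} gives
$$D(\lambda)=p(p+1)\frac{n-2}2+h+p=p(p+1)\frac{n-4}2+p^2+h+2p=D(\lambda^+).$$
Both numbers thus equal $d_c(\lambda)$. Proposition \ref{prop:exist} provides two sequences $\dd$ for which $T^{\dd}$ contains $L(\lambda)$, one with $d_3=0$ and one with $d_3=1$. Both satisfy $\|\dd\|\leq d_c(\lambda)$, and hence $\|\dd\|=d_c(\lambda)$. They give two different non-zero terms of \eqref{eq:digits}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
For $\lambda=(1^n)$, formula \eqref{eq:gtheta} shows that $g(\lambda)$ is the last column of the table. The partition $\lambda^+$ exists when $n\geq p$ and $n\equiv j-1\pmod p$ for some $j\in\{1,2,3\}$, and it is then $(2^j,1^{n-2j})$. The values $g(\lambda^+)$ form the first three columns. Each exceeds the corresponding entry of the last column.
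\end{proof}

\begin{Example}
For $p=5$ and $n=2,3,\ldots,12$, the determinant first occurs in degrees
$$6,\ 15,\ 36,\ 37,\ 42,\ 67,\ 96,\ 105,\ 110,\ 111,\ 136.$$
The simple $M_{12}(\mathbb{F}_5)$-module $L(2,1^{11})$ first occurs in degree $157$. In that degree it appears both in $T^{27}\otimes T^{26}$ and in $T^{22}\otimes T^{22}\otimes T^1$.
\end{Example}

\begin{Remark}
The simple $M_n(\F)$-modules remain simple for $\GL_n(\F)$, and $L(1^n)$ is the only one that restricts to the determinant. So Corollary \ref{cor:det} also holds for the group $\GL_n(\F)$.
\end{Remark}

\section{Stable Summands and Conjectures}

We first recall the topological meaning of our results, following \cite[Section 1]{MW}. After localization at $p$, the suspension of $(\mathbb{CP}^\infty)^n$ splits as a wedge of spaces $Y_\lambda$, where $Y_\lambda$ appears $\dim L(\lambda)$ times. For $\lambda\neq\emptyset$, the reduced mod $p$ cohomology of $Y_\lambda$ lies in odd degrees and
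$$\dim\widetilde H^{2d+1}(Y_\lambda;\F)=[\PP^d:L(\lambda)].$$
Theorem \ref{thm:main} therefore has the following immediate consequence.

\begin{Corollary}
Let $p\geq5$ and let $\lambda$ be slender. The lowest non-zero reduced cohomology group of $Y_\lambda$ lies in degree $1+2\min_{\theta\in\Theta(\lambda)}D(\theta)$. For $\lambda=(h,1^{n-1})$ with $2\leq h\leq p-3$, $n>2$ and $n\equiv2\pmod{2p}$, this group has dimension at least two.
\end{Corollary}

The general first occurrence problem for odd primes remains open. In particular, we have not determined $d_c$ for $\det^k$ with $2\leq k\leq p-3$, and we have not decided the uniqueness question for $p=3$. Our proof also gives only a lower bound for the multiplicity in degree $d_c(\lambda)$, because Proposition \ref{prop:crude} does not exclude further occurrences in degree exactly $D(\lambda)$. We expect that there are none.

\begin{Conjecture}
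For a slender partition $\lambda$, the multiplicity of $L(\lambda)$ in $\PP^{d_c(\lambda)}$ is the number of $\theta\in\Theta(\lambda)$ with $D(\theta)=d_c(\lambda)$.
\end{Conjecture}

The coincidence $D(\lambda)=D(\lambda^+)$ involves only the first three factors of $T^{\dd}$. For partitions with more columns, it seems possible that independent coincidences take place in different groups of factors. This leads us to our second conjecture.

\begin{Conjecture}
For every prime $p\geq5$, the multiplicities $[\PP^{d_c(\lambda)}:L(\lambda)]$ are unbounded as $\lambda$ ranges over the restricted partitions.
\end{Conjecture}

\end{document}
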